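# Radon support and null-space theorems from finite speed of propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Rubin's two main theorems on the hyperplane Radon transform: the support theorem under integral decay conditions, and the description of the null space. The second is proved in the stronger form due to Estrada and Rubin. In both proofs a smoothed Radon transform is the initial value of a wave on the space of hyperplanes. The wave vanishes in a cone, and differentiating it on the axis of the cone gives the conclusion. No Abel equation, fractional integral, Gegenbauer polynomial, or Fourier or Mellin transform is used.

## 1. Introduction

Let $n\ge2$, and let $S$ be the unit sphere of $\mathbb R^n$ with its surface measure. Functions are Borel measurable and, without loss of generality, real-valued. The Radon transform is
$$Rf(\omega,p)=\int_{x\cdot\omega=p}f(x)\,d\sigma(x),\qquad \omega\in S,\ p\in\mathbb R,$$
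where $d\sigma$ is surface area. "Almost every hyperplane" refers to the measure $d\omega\,dp$.

Fix a real orthonormal basis $\{Y_{m,\mu}\}$ of $L^2(S)$, where $Y_{m,\mu}$ is a homogeneous harmonic polynomial of degree $m$. Put
$$f_{m,\mu}(r)=\int_S f(r\theta)\,Y_{m,\mu}(\theta)\,d\theta .$$

**Theorem A (support).** *Let $a>0$. If $f=0$ a.e. in $\{|x|>a\}$, then $Rf=0$ a.e. in $\{p>a\}$. The converse holds provided that*
$$\int_{|x|>a}|f(x)|\,|x|^N\,dx<\infty\qquad\text{for all }N>0. \tag{1}$$
*For every finite $M$, the converse fails if (1) is assumed only for $N\le M$.*

**Theorem B (null space).** *Let $a\ge0$, and suppose that*
$$\int_{|x|>b}\frac{|f(x)|}{|x|}\,dx<\infty\qquad\text{for all }b>a. \tag{2}$$
*Then $Rf$ converges absolutely a.e. in $\{p>a\}$, and the following are equivalent.*

*(i) $Rf=0$ a.e. in $\{p>a\}$.*

*(ii) For each $(m,\mu)$ there are constants $c_k$ such that*
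$$f_{m,\mu}(r)=\sum_{\substack{0\le k\le m-2\\ m-k\ \mathrm{even}}}\frac{c_k}{r^{\,n+k}}\qquad\text{for a.e. }r>a.$$
*For $m=0,1$ the sum is empty and equals zero.*

*Moreover, unless $f=0$ a.e. in $\{|x|>a\}$, some $f_{m,\mu}$ is nonzero on a subset of $(a,\infty)$ of positive measure.*

### Previous results and proofs

Theorem A is Theorem 1.2 of Rubin [12]. For continuous rapidly decreasing functions it is Helgason's support theorem [6]. Boman and Lindskog [3, Theorem B] state it for rapidly decaying measures and reduce that case to the smooth one by convolution.

The simplest complete proof I know is this reduction followed by Helgason's argument [7, Ch. I, §2], which has three stages:

1. Solve an Abel equation to treat radial functions.
2. Average over rotations about each point, to show that $f$ integrates to zero over every sphere enclosing the ball.
3. Show inductively, by moving those spheres, that every polynomial multiple of $f$ has the same property, and apply the Weierstrass theorem.

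Other treatments include [10, 11].

Strichartz [13] gave a shorter proof for compactly supported $f$, by showing that all moments of $f$ vanish on each hyperplane missing the ball. The arXiv version of [3] applies this argument under rapid decay alone. In that generality the last step is insufficient, because moments do not determine a rapidly decreasing function: consider a nonzero Schwartz function whose Fourier transform vanishes near $0$.

Theorem 1.3 of [12] is the case $a=0$ of Theorem B, with an extra growth restriction at the origin in the implication (i)⇒(ii). Estrada and Rubin [4, Theorem 3.7] removed that restriction and proved Theorem B, which is the strongest version I know. They credit Quinto with earlier results for square-integrable functions, based on Ludwig's work [11].

Both proofs use the Funk–Hecke formula to pass to Gegenbauer–Chebyshev fractional integrals. Rubin then uses the Radon isomorphism between Semyanistyi–Lizorkin spaces. Estrada and Rubin instead use a composition formula and an injectivity result, both obtained from Mellin transforms. They combine these with fractional differentiation and a range theorem for test functions satisfying moment conditions.

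### What is new

The statements are known. The contribution is the proof of the two hard implications: the converse in Theorem A, and (i)⇒(ii) in Theorem B. In each, the machinery above is replaced by one application of the elementary energy inequality for the wave equation, proved in §2. The argument is the same in all dimensions. To my knowledge it has not appeared before.

Several ingredients are borrowed. Superposition of plane waves is classical [8, 9]. Producing moments by differentiation and finishing with the Weierstrass theorem follows Helgason and Strichartz. The change of variables in §4.1 and the Poisson summation in §4.3 are used in [12].

In the usual link between the Radon transform and the wave equation, $f$ is the initial value. Here the initial value is built from $Rf$, so the hypothesis $Rf=0$ says directly that the Cauchy data vanish.

Beyond calculus and basic measure theory, the hard implications need only the Weierstrass approximation theorem. The remaining assertions use two textbook facts about spherical harmonics, stated in §4.3.

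## 2. Finite speed of propagation

For $\ell>0$ let $D_\ell=\{(y,s)\in\mathbb R^n\times\mathbb R:\ |y|+|s|\le \ell\}$. The following lemma and its proof are standard [5, §2.4.3].

**Lemma.** *Let $u$ be smooth near $D_\ell$ and even in $s$, with $u_{ss}=\Delta_y u$. If $u(y,0)=0$ for $|y|\le\ell$, then $u=0$ on $D_\ell$.*

*Proof.* Write $\nabla=\nabla_y$, and for $0\le s<\ell$ put
$$E(s)=\int_{|y|<\ell-s}\big(u_s^2+|\nabla u|^2\big)\,dy .$$
Evenness gives $u_s(y,0)=0$, so $E(0)=0$. The wave equation gives $\partial_s(u_s^2+|\nabla u|^2)=2\operatorname{div}(u_s\nabla u)$. By the divergence theorem, with $\nu=y/|y|$,
$$E'(s)=\int_{|y|=\ell-s}\big(2u_s\,\nu\cdot\nabla u-u_s^2-|\nabla u|^2\big)\,d\sigma=-\int_{|y|=\ell-s}|\nabla u-u_s\nu|^2\,d\sigma\le0 .$$
Hence $E\equiv0$. So $u_s$, and therefore $u$, vanishes in the upper half of $D_\ell$. Evenness gives the lower half. ∎

## 3. Proof of Theorem A

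For each $\omega\in S$, Fubini's theorem gives
$$\int_{\mathbb R^n} f(x)\,h(x\cdot\omega)\,dx=\int_{\mathbb R}Rf(\omega,p)\,h(p)\,dp \tag{3}$$
if $f,h\ge0$ or if the left side converges absolutely. Applying this to $|f|$ and the indicator function of $(a,\infty)$ proves the first assertion.

**The converse.** Assume (1) and that $Rf=0$ a.e. in $\{p>a\}$. We may set $f=0$ on $\{|x|\le a\}$. Fix a multi-index $\alpha$ and a function $g\in C_c^\infty(\mathbb R)$ supported in $(a,\infty)$. Let $h$ be the function that vanishes on $(-\infty,a]$ and satisfies $h^{(|\alpha|)}=g$. Define
$$u(y,s)=\int_{\mathbb R^n}f(x)\,\Big[h\big(x\cdot y+s|x|\big)+h\big(x\cdot y-s|x|\big)\Big]\,dx .$$

The function $h$ and its derivatives grow at most polynomially, so (1) allows differentiation of any order under the integral. Both $\partial_s^2$ and $\Delta_y$ replace $h$ by $|x|^2h''$. Thus $u$ is a smooth solution of the wave equation, and it is even in $s$. By (3), for almost every $\omega$ and all $0\le r\le1$,
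$$u(r\omega,0)=2\int_a^\infty Rf(\omega,p)\,h(rp)\,dp=0 .$$
By continuity, $u(y,0)=0$ for all $|y|\le1$.

The Lemma gives $u=0$ on $D_1$. By continuity, all derivatives of $u$ vanish at the vertex $(0,1)$. Since $g(-|x|)=0$,
$$0=\partial_y^\alpha u(0,1)=\int_{\mathbb R^n}x^\alpha\,f(x)\,g(|x|)\,dx .$$
As $\alpha$ was arbitrary, the compactly supported integrable function $f(x)g(|x|)$ is orthogonal to all polynomials. By the Weierstrass theorem it vanishes a.e. As $g$ was arbitrary, $f=0$ a.e. in $\{|x|>a\}$. ∎

The counterexamples required by the last sentence of Theorem A are given in §5.

## 4. Proof of Theorem B

### 4.1. A change of variables

Put $\rho=1/a\in(0,\infty]$ and
$$\varphi(\theta,t)=|t|^{-n}f(\theta/t),\qquad \theta\in S,\quad 0<|t|<\rho,$$
with $\varphi(\theta,0)=0$. Then $\varphi$ is *even*, meaning that $\varphi(-\theta,-t)=\varphi(\theta,t)$. For $0<\ell<\rho$, polar coordinates and (2) give
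$$\|\varphi\|_\ell:=\int_S\int_{-\ell}^{\ell}|\varphi(\theta,t)|\,dt\,d\theta=2\int_{|x|>1/\ell}\frac{|f(x)|}{|x|}\,dx<\infty .$$

Define the dual transform by
$$R^*\psi(y)=\int_S\psi(\theta,y\cdot\theta)\,d\theta .$$
Every hyperplane section of the ball $\{|y|<\ell\}$ has area at most $(2\ell)^{n-1}$. Hence, by Fubini's theorem,
$$\int_{|y|<\ell}R^*|\psi|(y)\,dy\le(2\ell)^{n-1}\|\psi\|_\ell . \tag{4}$$

For $p>a$, parametrize the hyperplane $x\cdot\omega=p$ by $\theta=x/|x|$, which ranges over the hemisphere $\theta\cdot\omega>0$. Then $1/|x|=\theta\cdot\omega/p$, and the solid-angle formula reads
$$d\sigma(x)=\frac{|x|^{n-1}}{\theta\cdot\omega}\,d\theta=\frac{|x|^n}{p}\,d\theta .$$
Since $|x|^nf(x)=\varphi(\theta,\theta\cdot\omega/p)$ and $\varphi$ is even,
$$2p\,Rf(\omega,p)=R^*\varphi(\omega/p). \tag{5}$$
Applied to $|f|$, formulas (4) and (5) prove the asserted absolute convergence. Also, (i) is equivalent to:

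**(i′)** $R^*\varphi=0$ a.e. in $\{|y|<\rho\}$.

Next put $\varphi_{m,\mu}(t)=\int_S\varphi(\theta,t)Y_{m,\mu}(\theta)\,d\theta$. Then
$$f_{m,\mu}(r)=r^{-n}\varphi_{m,\mu}(1/r),\qquad \varphi_{m,\mu}(-t)=(-1)^m\varphi_{m,\mu}(t).$$
The polynomials of degree $<m$ with this parity are spanned by the $t^k$ with $0\le k\le m-2$ and $m-k$ even. So (ii) is equivalent to:

**(ii′)** Each $\varphi_{m,\mu}$ agrees a.e. on $(-\rho,\rho)$ with a polynomial of degree $<m$ (the zero polynomial if $m=0$).

### 4.2. Proof that (i′) implies (ii′)

Fix $\ell,\varepsilon>0$ with $\ell+\varepsilon<\rho$. Let $\kappa\ge0$ be a smooth radial function on $\mathbb R^n$ with integral $1$, supported in $\{|z|\le\varepsilon\}$. Then $\chi(\tau)=R\kappa(\theta,\tau)$ does not depend on $\theta$. It is smooth, even and nonnegative, has integral $1$, and is supported in $[-\varepsilon,\varepsilon]$. For $|t|<\rho-\varepsilon$ put
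$$\psi(\theta,t)=\int_{\mathbb R}\varphi(\theta,t-\tau)\,\chi(\tau)\,d\tau=\int_{\mathbb R^n}\varphi(\theta,t-z\cdot\theta)\,\kappa(z)\,dz ,$$
where the second equality is (3). Define
$$u(y,s)=\int_S\psi(\theta,\,y\cdot\theta+s)\,d\theta,\qquad |y|+|s|<\rho-\varepsilon .$$

For almost every $\theta$, the function $\psi(\theta,\cdot)$ is smooth and
$$|\partial_t^j\psi(\theta,t)|\le\sup|\chi^{(j)}|\int_{t-\varepsilon}^{t+\varepsilon}|\varphi(\theta,\tau)|\,d\tau .$$
Locally uniformly in $t$, the right side is dominated by an integrable function of $\theta$. So $u$ is smooth and may be differentiated under the integral.

Since $|\theta|=1$, the function $u$ solves the wave equation. Since $\psi$ is even, the substitution $\theta\mapsto-\theta$ shows that $u$ is even in $s$. By (i′) and Fubini's theorem, which (4) justifies,
$$u(y,0)=\int_{\mathbb R^n}R^*\varphi(y-z)\,\kappa(z)\,dz=0,\qquad |y|\le\ell .$$
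The Lemma gives $u=0$ on $D_\ell$.

Now apply the differential operator $Y_{m,\mu}(\partial_y)$ at $y=0$. Because $Y_{m,\mu}$ is homogeneous of degree $m$,
$$0=\int_SY_{m,\mu}(\theta)\,\partial_t^m\psi(\theta,s)\,d\theta=\frac{d^m}{ds^m}(\varphi_{m,\mu}*\chi)(s),\qquad |s|<\ell .$$
Thus $\varphi_{m,\mu}*\chi$ is a polynomial of degree $<m$ on $(-\ell,\ell)$. As $\varepsilon\to0$, it converges to $\varphi_{m,\mu}$ in $L^1(-\ell,\ell)$. Such polynomials form a finite-dimensional, hence closed, subspace, so the limit is one of them. Since $\ell<\rho$ was arbitrary, (ii′) follows. ∎

### 4.3. Proof that (ii′) implies (i′)

We use two standard facts [1, Chs. 5–6].

* **Orthogonality.** $Y_{m,\mu}$ is orthogonal on $S$ to every polynomial of degree $<m$.
* **Poisson summation.** For $0<\delta<1$, the series $\sum_m\delta^m\sum_\mu Y_{m,\mu}(\theta)Y_{m,\mu}(\eta)$ converges uniformly on $S\times S$ to the Poisson kernel. The integral operator $P_\delta$ with this kernel is a contraction on $L^1(S)$, and $P_\delta g\to g$ in $L^1(S)$ as $\delta\to1$.

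Fix $\ell<\rho$ and apply $P_\delta$ to $\varphi$ in the variable $\theta$:
$$P_\delta\varphi(\theta,t)=\sum_m\delta^m\sum_\mu Y_{m,\mu}(\theta)\,\varphi_{m,\mu}(t).$$
This series converges in $\|\cdot\|_\ell$, and $\|P_\delta\varphi-\varphi\|_\ell\to0$ by dominated convergence. Hence $\varphi$ lies in the closed linear span of the functions $Y_{m,\mu}(\theta)\varphi_{m,\mu}(t)$. In particular, $\varphi=0$ a.e. if all its coefficients vanish a.e. This proves the last sentence of Theorem B.

Under (ii′), each of these functions is a linear combination of terms $Y_{m,\mu}(\theta)t^k$ with $k<m$. By orthogonality,
$$R^*\big[Y_{m,\mu}(\theta)\,t^k\big](y)=\int_SY_{m,\mu}(\theta)\,(y\cdot\theta)^k\,d\theta=0 . \tag{6}$$
The bound (4) now gives $R^*\varphi=0$ a.e. in $\{|y|<\ell\}$. This proves (i′) and completes the proof of Theorem B. ∎

## 5. Sharpness in Theorem A

The counterexamples are the known ones [2, 3, 12]. Given $M>0$, take an integer $m>M+2$ and put
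$$f(x)=|x|^{2-n-m}\,Y_{m,\mu}(x/|x|).$$
Then $\varphi(\theta,t)=Y_{m,\mu}(\theta)\,t^{m-2}$. By (5) and (6), $Rf(\omega,p)=0$ for all $\omega$ and all $p>0$. Yet for every $N\le M$,
$$0<\int_{|x|>a}|f(x)|\,|x|^N\,dx=\|Y_{m,\mu}\|_{L^1(S)}\int_a^\infty r^{N+1-m}\,dr<\infty .$$
This completes the proof of Theorem A. ∎

**Remark.** Sections 4.2 and 4.3 use only that $\varphi$ is even and locally integrable on $S\times(-\rho,\rho)$. The equivalence of (i′) and (ii′) is therefore also the null-space theorem for the dual transform, including its interior version [4, Theorem 3.6].
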